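\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\MB}{\mathcal{M}_{\mathrm{BHS}}}
\newcommand{\E}{\mathbb{E}}

\title{At Which Points of the Tradeoff Curve Does Helper Selection Help? A Sharp Threshold for Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a regenerating code, each of $n$ nodes stores $\alpha$ symbols, any $k$ nodes determine the file, and a lost node is rebuilt by downloading $\beta$ symbols from each of $d$ helpers. Ahmad and Wang found the triples $(n,k,d)$ for which choosing the helpers improves the storage-bandwidth tradeoff somewhere. This paper determines where. Apart from one exceptional case with $d=1$, the choice helps if and only if $\min(\alpha/\beta,d)>d-k+1+\lfloor (n-k)/(n-d-1)\rfloor$. The proof uses a new dynamic rule, the \emph{sliding family} scheme. Dynamic rules are necessary: for infinitely many parameters, no choice of fixed helper sets reaches the threshold.

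We also determine the size of the gain. For all parameters, the optimal file size is within a factor $1-O(d^{-1/2})$ of the file size obtained by contacting all $n-1$ survivors with the same total bandwidth, and the order $d^{-1/2}$ is best possible. We characterize the minimum bandwidth and the minimum storage for all $(n,k,d)$, find the whole optimal curve for $n=d+2$, and prove the rate bound conjectured by Hollmann and Poh. Linear codes over a fixed finite field attain all the min-cut values.
\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{A}{} distributed storage network must keep replacing failed nodes, and every replacement generates traffic. Regenerating codes \cite{dimakis} trade this traffic against storage. Their classical analysis lets the \emph{newcomer} be served by an arbitrary set of $d$ \emph{helpers}. Following \cite{aw}, we call this \emph{blind helper selection (BHS)}. A designer may instead fix a helper set for each node, which is \emph{stationary helper selection (SHS)}, or let the helpers depend on all past failures, which is \emph{dynamic helper selection (DHS)}.

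Ahmad and Wang \cite{aw,aw18} proved that BHS is optimal along its entire tradeoff curve exactly when $k\le\lceil n/(n-d)\rceil$, or when $d=1$, $k=3$ and $n$ is odd. In all other cases their stationary family-plus scheme does better at the minimum-bandwidth end. A real system, however, runs at one given point $(\alpha,\beta)$. This raises three questions. At which points can helper selection help? How large is the best possible gain? Is it ever necessary to change the helper sets over time?

We answer the first question completely, by an explicit threshold on $\alpha/\beta$ that contains the criterion of \cite{aw} as a special case. We answer the second for all parameters up to a relative error of the best possible order $d^{-1/2}$, and exactly in several ranges. The answer to the third is yes, although fixed helper sets suffice to minimize either the bandwidth or the storage alone. We do not obtain a closed form for the optimum at all parameters. Corollary~\ref{cor:mbr} shows that such a formula would have to tell for which orders a finite projective plane exists.

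Section~\ref{sec:problem} sets up the model, and Section~\ref{sec:comparison} reviews earlier work. Section~\ref{sec:preview} illustrates the results, which are stated in Section~\ref{sec:results}. Sections~\ref{sec:converse} and~\ref{sec:ach} contain the converse and achievability arguments, with the longer proofs deferred to the appendices. Section~\ref{sec:conc} lists what remains open.

\section{Problem Statement}\label{sec:problem}
\subsection{Parameters and Helper Selection Schemes}
Let $1\le k,d\le n-1$ and $\alpha,\beta>0$. We write $[n]=\{1,\dots,n\}$, $x^+=\max(x,0)$, and
\[
s=n-d,\qquad t=n-k.
\]
The network has $n$ \emph{positions}, each occupied by one \emph{active} node. Nodes fail one at a time. A failed node is replaced by a newcomer $x$, which downloads $\beta$ symbols from each member of a set $D(x)$ of $d$ other active nodes. Repair is functional. We regard the newcomer as a different node from the one it replaces. Nodes are ordered by age, with the $n$ \emph{initial} nodes oldest, in a fixed order. For an initial node we put $D(x)=\emptyset$.

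A \emph{scheme} chooses $D(x)$ as a function of the sequence of failures so far. It is \emph{stationary} if newcomers in position $v$ always use the same set $D_v$ of positions.

\subsection{The Information-Flow Graph and Its Cuts}
In the information-flow graph (IFG) of a finite failure sequence \cite{dimakis}, each node is an edge of capacity $\alpha$ from an input vertex to an output vertex. The source feeds the initial nodes with infinite capacity. An edge of capacity $\beta$ runs from the output of each helper to the input of the newcomer. A data collector is joined with infinite capacity to the outputs of $k$ active nodes.

Let $\M_A$ be the smallest min-cut between the source and a collector, over all IFGs produced by scheme $A$. No code that follows $A$ can protect a larger file. Min-cuts take only finitely many values, so we may define $\M^*=\max_A\M_A$. Put
\[
w(z)=\min\big(\alpha,(d-z)^+\beta\big).
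\]
By \cite{dimakis}, every scheme achieves at least the BHS value
\[
\MB=\sum_{i=0}^{k-1}w(i).
\]

For a set $W$ of nodes, active or not, let $c(W)=\sum_{x\in W}c_W(x)$. Here $c_W(x)=\alpha$ if $x$ is initial, and $c_W(x)=w(|D(x)\cap W|)$ otherwise.

\begin{lemma}\label{lem:cut}
(a) $\M_A$ is the minimum of $c(W)$ over all failure sequences and all sets $W$ that contain $k$ active nodes.

(b) If $A$ is stationary, then
\begin{equation}\label{eq:shs}
\M_A=\min\sum_{i=1}^k w\big(|D_{r_i}\cap\{r_1,\dots,r_{i-1}\}|\big),
\end{equation}
where the minimum is over sequences of distinct positions.

(c) $\M^*$ does not change if $\alpha$ is replaced by $\min(\alpha,d\beta)$.
\end{lemma}
\begin{IEEEproof}
(a) Let $W$ be the set of nodes whose outputs lie on the collector's side of a cut. The best placement of the input of $x$ costs $0$ if $x\notin W$, and $c_W(x)$ if $x\in W$.

(b) For ``$\le$'', fail $r_1,\dots,r_k$ in this order and let $W$ consist of the newcomers. For ``$\ge$'', take any $W$ as in (a) and mark its oldest member in each position that it meets. Let $x_1,\dots,x_k$ be the $k$ oldest marked nodes, in order, and let $r_1,\dots,r_k$ be their positions. A helper of $x_i$ in $W$ is older than $x_i$, so its position is one of $r_1,\dots,r_{i-1}$. Hence $c_W(x_i)$ is at least the $i$-th term of \eqref{eq:shs}.

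(c) Let $\alpha>d\beta$. Given $A$, let $A'$ act as $A$ would if every position had already failed once. The initial nodes of $A'$ correspond to newcomers of $A$, which cost at most $d\beta$. So $\M_A(\alpha,\beta)\le\M_{A'}(d\beta,\beta)$. The other direction follows from monotonicity in $\alpha$.
\end{IEEEproof}

In view of (c), \emph{we assume $\alpha\le d\beta$ from now on}. Then $w(0)=\alpha$, and $c_W(x)=w(|D(x)\cap W|)$ for every node.

\section{Comparison with Existing Results}\label{sec:comparison}
The closest work is \cite{aw}, with its journal version \cite{aw18}. Besides the criterion quoted above, \cite{aw} proves \eqref{eq:shs} for its family helper selection (FHS) scheme. It shows that FHS is optimal when $n=d+2$ is even and $k=n/2+1$, and that the family-plus scheme has minimum bandwidth for $k=n-1$ under a divisibility condition. Our Lemma~\ref{lem:greedy} refines \cite[Lemma~1]{aw}, and our new scheme builds on the families of that paper. The same authors separated DHS from SHS in a model where a surviving node may be unavailable during repair \cite{aw15}. Our separation needs no unavailability. The existence of codes meeting the min-cut of a general scheme is stated as an assumption in \cite{aw14}. It is proved for the minimum-bandwidth point of FHS in \cite{ffr}, and for BHS by Wu \cite{wu}, whose method we follow.

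Hollmann \cite{hol13,hol14} formulated DHS as a game on the IFG. For $k=n-1$ he bounded the rate $\M/(n\alpha)$ by $d/(d+1)$ when $\alpha=\beta$, by $1/2$ when $\alpha=d\beta$, and by $(\alpha+\beta)/(3\alpha)$ when $d=2$. Hollmann and Poh \cite{hp} constructed codes of rate $(d-(a-1)/2)/(d+1)$ for $\alpha=a\beta$ and $a\in[d]$, and recorded the conjecture that this rate is optimal. We know of no earlier proof.

The two ends of the curve have been studied for exact repair with fixed helpers. Fractional repetition codes \cite{fr} obtain their file size by counting edges in a regular graph, and Silberstein and Etzion \cite{se} analyzed those built on Tur\'an graphs and on graphs of large girth. For locally repairable codes \cite{gopalan}, Khabbazian \cite{khab} reduced the best minimum distance to an extremal graph problem. Proposition~\ref{prop:ends} gives converses of this kind that hold against all dynamic schemes and functional repair.

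Our averaging argument is related to the symmetrization of Ernvall \emph{et al.} \cite{ernvall} and to the random orderings of Tamo and Barg \cite{tb}. The added difficulty is that a dynamic scheme can react to the order of the failures.

\section{Preview of the Results}\label{sec:preview}
\emph{Result 1:} For $(n,k,d)=(20,10,10)$, no scheme improves on BHS when $\alpha\le2\beta$, and a single scheme improves on it for every $\alpha>2\beta$. At $\alpha=10\beta$ the optimum is $75\beta$, so the value that \cite{aw} obtains there with FHS is best possible.

\emph{Result 2:} For $(n,k,d)=(5,4,3)$, we have $\M^*=\min(3\alpha,\alpha+4\beta)$. At $(\alpha,\beta)=(2,1)$ a dynamic scheme protects $6$ symbols, while every stationary scheme protects only $5$. For a file of size $1$ the minimum storage is $1/3$. At that storage a dynamic scheme needs total bandwidth $1/2$, and every stationary scheme needs $1$.

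\emph{Result 3:} Let $k=d=n/2\to\infty$ and $\alpha=d\beta/2$. Then $\M^*\sim\frac12d^2\beta$, whereas $\MB\sim\frac38d^2\beta$. Thus helper selection recovers almost all of the trivial bound $k\alpha$.

\section{The Main Results}\label{sec:results}
Define the threshold
\begin{equation}\label{eq:theta}
\theta=d-k+1+\left\lfloor\frac{n-k}{n-d-1}\right\rfloor,
\end{equation}
with $\theta=\infty$ if $d=n-1$. Note that $\theta\ge1$ if $k\le d+1$, and $\theta<0$ if $k\ge d+2$.

\begin{proposition}\label{prop:main}
(\emph{The converse:}) If $\alpha\le\theta\beta$, or if $d=1$, $k=3$ and $n$ is odd, then $\M^*=\MB$.

(\emph{The achievability:}) In all other cases $\M^*>\MB$. One scheme, depending only on $(n,k,d)$, improves on BHS at all these points.

Moreover, if $k\le d+1$ and $\theta\beta<\alpha\le(\theta+1)\beta$, then
\begin{equation}\label{eq:first}
\M^*=\MB+\alpha-\theta\beta.
\end{equation}
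\end{proposition}

We have $\theta\ge d$ exactly when $(k-1)s\le n-1$, that is, when $k\le\lceil n/(n-d)\rceil$. This recovers \cite[Proposition~1]{aw}.

To describe the gain along the whole curve, let
\[
\Phi=\sum_{i=0}^{k-1}\min\Big(\alpha,\ \frac{n-1-i}{n-1}\,d\beta\Big).
\]
This is the classical file size when the total bandwidth $d\beta$ is spread evenly over all $n-1$ survivors.

\begin{proposition}\label{prop:approx}
There is an absolute constant $C$ such that, for all $(n,k,d,\alpha,\beta)$,
\[
\big(1-C/\sqrt d\big)\,\Phi\le\M^*\le\Phi .
\]
A stationary scheme attains the lower bound. The order of the error is optimal: for each fixed $d$, with $\alpha=d\beta$ and $k=\lfloor n/2\rfloor$,
\begin{equation}\label{eq:sharp}
\limsup_{n\to\infty}\frac{\M^*}{\Phi}\le1-\frac1{3\pi\sqrt d}.
\end{equation}
\end{proposition}

The two ends of the curve can be characterized exactly. Consider collections of distinct $u$-subsets of $[n]$ that cover each element at least $r$ times. Let $\mu_{u,r}$ be the minimum, over these collections, of the largest number of members contained in one $k$-subset. In particular, $\mu_{2,d}$ is a minimum over graphs of minimum degree at least $d$.

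\begin{proposition}\label{prop:ends}
(a) If $\alpha=d\beta$, then $\M^*=(kd-\mu_{2,d})\beta$.

(b) If $\alpha\le\beta$, then $\M^*=(k-\mu_{d+1,1})\alpha$.

In both cases a stationary scheme is optimal.
\end{proposition}

\begin{corollary}\label{cor:mbr}
Let $\alpha=d\beta$.

(a) If $n-d$ divides $n$, then $\mu_{2,d}$ is the number of edges of the Tur\'an graph with $k$ vertices and $n/(n-d)$ parts. Hence FHS has minimum bandwidth for every $k$.

(b) Let $p\ge2$ and $(n,k,d)=(2(p^2+p+1),5,p+1)$. Then $\M^*\ge(5d-4)\beta$ if and only if there is a projective plane of order $p$.
\end{corollary}

For two families of parameters we obtain the entire curve.

\begin{proposition}\label{prop:curves}
(a) If $n=d+2$, then $\M^*=\min_{1\le m\le k}L_m$, where
\[
L_m=m\alpha+\beta\sum_{i=m}^{k-1}(d-i)+\beta\Big(k-\Big\lfloor\frac{n+m}2\Big\rfloor\Big)^+ .
\]
(b) If $k=n-1$, then
\[
\Big\lfloor\frac n{d+1}\Big\rfloor\MB\le\M^*\le\frac n{d+1}\,\MB .
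\]
In particular, the two bounds agree when $d+1$ divides $n$.
\end{proposition}

A code that survives any single failure is recoverable from any $n-1$ nodes. For $\alpha=a\beta$ with $a\in[d]$, part (b) therefore bounds its rate by $(d-(a-1)/2)/(d+1)$. This proves the conjecture in \cite{hp}.

\begin{proposition}\label{prop:sep}
Let $n\ge5$ be odd, $d=n-2$, $1\le t\le(n-3)/2$, and $(2t-1)\beta<\alpha\le2t\beta$. Then every stationary scheme has value $\MB$, while $\M^*=\MB+\alpha-(2t-1)\beta$.
\end{proposition}

Finally, the min-cut values are attained by codes.

\begin{proposition}\label{prop:codes}
Let $\alpha$, $\beta$ and $\M\le\M_A$ be positive integers. Over every finite field with more than $2\alpha2^{n\alpha}$ elements, there is a linear code that follows $A$ and protects $\M$ symbols through arbitrarily many repairs.
\end{proposition}

\section{The Converse}\label{sec:converse}
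\subsection{The Threshold}
\begin{lemma}\label{lem:greedy}
If $1\le m\le k$ and $(k-m)s\le n-m$, then
\begin{equation}\label{eq:greedy}
\M^*\le m\alpha+\sum_{i=m}^{k-1}w(i).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Fix a scheme, fail every position once, and put the $n$ active nodes in a pool. Let $x_k$ be the youngest node of the pool. All other members were active when $x_k$ was created, so at most $s-1$ of them are not its helpers. Remove these and $x_k$ from the pool. Repeat to obtain $x_{k-1},\dots,x_{m+1}$. At least $n-(k-m)s\ge m$ nodes remain, and we call $m$ of them $x_1,\dots,x_m$. In $W=\{x_1,\dots,x_k\}$, each $x_i$ with $i>m$ has $x_1,\dots,x_{i-1}$ among its helpers. So $c(W)$ is at most the right side of \eqref{eq:greedy}.
\end{IEEEproof}

For every integer $m\le k$, the definition \eqref{eq:theta} gives
\begin{equation}\label{eq:equiv}
\begin{split}
(k-m)s\le n-m&\iff(k-m)(s-1)\le t\\
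&\iff m\ge d+1-\theta .
\end{split}
\end{equation}
So Lemma~\ref{lem:greedy} applies with $m=\max(1,d+1-\theta)$. If $\alpha\le\theta\beta$, then $w(i)=\alpha$ for all $i<m$, and \eqref{eq:greedy} reads $\M^*\le\MB$. If $k\le d+1$ and $\theta\beta<\alpha\le(\theta+1)\beta$, then $\theta<d$, $w(i)=\alpha$ for $i<m-1$, and $w(m-1)=\theta\beta$. This gives ``$\le$'' in \eqref{eq:first}. The exceptional case $d=1$ is treated in Section~\ref{sec:achmain}.

\subsection{Random Failures}
Let $H_i$ be the size of the intersection of a fixed $d$-subset of $[n-1]$ with a uniformly random $i$-subset.

\begin{lemma}\label{lem:random}
$\M^*\le\sum_{i=0}^{k-1}\E\,w(H_i)$.
\end{lemma}
\begin{IEEEproof}
Fix a scheme. Let $N$ failures occur at independent uniform positions, and let $S$ be an independent uniform $k$-set of positions. Let $W$ be the set of nodes that occupy $S$ at the end.

Suppose that $v\in S$ fails for the last time at step $\tau$, creating the node $x$. Let $O_v$ be the set of positions in $S\setminus\{v\}$ that do not fail after step $\tau$. If $D$ is the set of positions of the helpers of $x$, then $c_W(x)=w(|D\cap O_v|)$.

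Condition on the first $\tau$ failures, on $v\in S$, and on $v$ not failing again. Then $D$ is fixed, while the law of $O_v$ is invariant under all permutations of $[n]\setminus\{v\}$. Given also $|O_v|=i$, the expected cost of $x$ is therefore $\E\,w(H_i)$.

The number $|O_v|$ counts the members of $W$ older than $x$. So for different $v$ these numbers are distinct elements of $\{0,\dots,k-1\}$. Charging $\alpha$ for each position of $S$ that never fails, we get
\[
\E\,c(W)\le\sum_{i=0}^{k-1}\E\,w(H_i)+k\alpha(1-1/n)^N .
\]
Now let $N\to\infty$.
\end{IEEEproof}

The function $w$ is concave on $[0,d]$, and $\E H_i=di/(n-1)$. Jensen's inequality gives $\M^*\le\Phi$, the upper bound in Proposition~\ref{prop:approx}.

Next, order $n$ objects uniformly at random, one of them special and $d$ others marked. The number of objects before the special one is uniform on $\{0,\dots,n-1\}$. The number of marked objects before it is uniform on $\{0,\dots,d\}$. Hence
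\[
\frac1n\sum_{i=0}^{n-1}\E\,w(H_i)=\frac1{d+1}\sum_{j=0}^dw(j).
\]
For $k=n-1$ the last sum is $\MB$, which proves the upper bound in Proposition~\ref{prop:curves}(b).

\subsection{The Two Ends of the Curve}
We prove the upper bounds in Proposition~\ref{prop:ends}. Fix a scheme.

(a) Join two active nodes if one was a helper of the other. If some node has degree less than $d$, fail it. This deletes fewer than $d$ edges and creates $d$, so after finitely many steps the minimum degree is at least $d$. Some $k$-set $W$ of active nodes then spans $e\ge\mu_{2,d}$ edges. Since $w(z)=(d-z)\beta$ for $z\le d$, we have $c(W)=(kd-e)\beta$.

(b) For a newcomer $x$, call the set $\{x\}\cup D(x)$ \emph{intact} if all its members are active. If some active node lies in no intact set, fail it. This destroys no intact set and creates one. There are at most $n$ intact sets, so eventually they cover all active nodes. Some $k$-set $W$ then contains at least $\mu_{d+1,1}$ of them. Their youngest members are distinct and cost $0$, so $c(W)\le(k-\mu_{d+1,1})\alpha$.

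\section{The Achievability}\label{sec:ach}
\subsection{Stationary Schemes from Graphs and Blocks}\label{sec:blocks}
Take a graph that attains $\mu_{2,d}$, and let $D_v$ consist of $d$ neighbors of $v$. The arguments of $w$ in \eqref{eq:shs} add up to at most the number of edges spanned by $r_1,\dots,r_k$. This completes the proof of Proposition~\ref{prop:ends}(a).

Given a cover of $[n]$ by $(d+1)$-sets, called blocks, a \emph{block scheme} assigns to each position one block containing it. The other members of that block are its helpers. The $i$-th term of \eqref{eq:shs} vanishes only if the block of $r_i$ lies in $\{r_1,\dots,r_i\}$. Different vanishing terms have different blocks, since $r_i$ is the last member of its block in the sequence. If $\alpha\le\beta$, all other terms equal $\alpha$. A cover that attains $\mu_{d+1,1}$ thus completes the proof of Proposition~\ref{prop:ends}(b).

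The \emph{standard cover} consists of $\lfloor n/(d+1)\rfloor$ disjoint blocks, each assigned to its own members, and, if needed, one more block that contains the leftover positions. When $k=n-1$, each of the disjoint blocks has at least $d$ members in the sequence, and so contributes $\sum_{i<d}w(i)=\MB$ to \eqref{eq:shs}. This completes the proof of Proposition~\ref{prop:curves}(b).

\subsection{The Sliding Family Scheme}
Write $n=qs+\rho$ with $0\le\rho<s$. FHS \cite{aw} splits the positions into $q$ fixed families of size $s$ and an incomplete family of size $\rho$. We keep only the full families, and we update their membership by the least-recently-used rule from caching.

{\bf The sliding family (SF) scheme:} The $\rho$ oldest active nodes are \emph{spares}. The other active nodes form $q$ families of size $s$, chosen arbitrarily at the start.
\begin{itemize}
\item If a member of a family fails, the newcomer takes its place in that family.
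\item If a spare fails, the oldest node that belongs to a family becomes a spare, and the newcomer takes its place in that family.
\end{itemize}
The helpers of the newcomer are the $d$ active nodes outside its family. After either step the spares are again the $\rho$ oldest active nodes. Note that only newcomers ever enter a family.

For example, let $(n,d)=(5,3)$, with ages decreasing from position $1$ to position $5$. Start with spare $1$ and families $\{2,3\}$ and $\{4,5\}$. If $4$ fails, its helpers are $1,2,3$. If $1$ fails next, then $2$ becomes the spare, the first family becomes $\{1,3\}$, and the helpers are $2,4,5$.

\subsection{Analysis of the Sliding Family Scheme}
\begin{definition}
Let $x_1,\dots,x_k$ be nodes of an IFG, active or not, listed from oldest to youngest. An index $i$ is \emph{tight} if $x_1,\dots,x_{i-1}$ are all helpers of $x_i$.
\end{definition}

Let $x_1,\dots,x_k$ be the $k$ oldest members of a set $W$. Every helper of $x_i$ in $W$ is one of $x_1,\dots,x_{i-1}$, so
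\begin{equation}\label{eq:tight}
c_W(x_i)\ge\begin{cases}w(i-1)&\text{always},\\ w(i-2)&\text{if $i$ is not tight}.\end{cases}
\end{equation}
It thus suffices to limit the number of tight indices.

\begin{lemma}\label{lem:sf}
Let $1\le m\le n$. There is a scheme under which every list has at most $\lfloor(n-m)/s\rfloor$ tight indices larger than $m$. If $m\ge\rho$, the SF scheme has this property.
\end{lemma}
\begin{IEEEproof}
Let $m\ge\rho$ and use SF. Suppose that there are $h\ge1$ tight indices larger than $m$, and let $l$ be the last one. Consider the moment just after $x_l$ is created. Since $l$ is tight, all of $x_1,\dots,x_l$ are active at this moment.

For $m<i\le l$, the node $x_i$ has had at least $m\ge\rho$ older active nodes throughout its life. So it has never been a spare, and it is still in the family that it first joined. If $i$ is tight, that family contained none of $x_1,\dots,x_{i-1}$ when $x_i$ joined it. It still contains none of them, because only newcomers enter a family. Hence the $h$ tight indices correspond to $h$ different families, all disjoint from $\{x_1,\dots,x_m\}$. This gives $hs+m\le n$.

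Now let $m<\rho$, so that $\lfloor(n-m)/s\rfloor=q$. Split the positions into $q+1$ fixed classes of size at most $s$, and choose helpers outside the newcomer's class, as FHS does. Then $x_1$ and the nodes with tight indices larger than $m$ lie in pairwise different classes. So there are at most $q$ such indices.
\end{IEEEproof}

\subsection{Completing the Proof of Proposition~\ref{prop:main}}\label{sec:achmain}
\emph{Case 1: $k\le d+1$ and $\alpha>\theta\beta$.} Here $1\le\theta<d$. Put $m=d-\theta$ and use the scheme of Lemma~\ref{lem:sf}, which depends only on $(n,k,d)$. By \eqref{eq:equiv}, $\lfloor(n-m)/s\rfloor<k-m$. So for every $W$, some index $i$ with $m<i\le k$ is not tight. Since $0\le d-i+1\le\theta$, \eqref{eq:tight} gives
\[
c(W)-\MB\ge w(i-2)-w(i-1)\ge\min(\beta,\alpha-\theta\beta).
\]
This is positive, and it also proves ``$\ge$'' in \eqref{eq:first}.

\emph{Case 2: $k\ge d+2$ and $d\ge2$.} Here $n\ge d+3$. We can choose the standard cover so that any two blocks share at most $d-1$ positions. Indeed, if at least two positions are left over, the extra block needs at most $d-1$ others. If one is left over, there are at least two disjoint blocks, and we take $d-1$ positions from the first and one from the second.

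No set of $d+2$ positions then contains two blocks. So under the block scheme, terms $d+1$ and $d+2$ of \eqref{eq:shs} cannot both vanish. The first $d$ terms add up to at least $\MB$. Hence $\M_A\ge\MB+\min(\alpha,\beta)$.

\emph{Case 3: $k\ge3$ and $d=1$.} Here $\MB=\alpha$, and $\M^*=(k-\mu_{2,1})\alpha$ by Proposition~\ref{prop:ends}. If $n$ is even, take a perfect matching. If $n$ is odd and $k\ge4$, take a path on three vertices and a matching on the rest. In both forests every $k$-set meets at least two components, so $\mu_{2,1}\le k-2$ and $\M^*\ge2\alpha$. If $n$ is odd and $k=3$, every graph without isolated vertices has a vertex of degree at least $2$. So $\mu_{2,1}\ge2$ and $\M^*=\MB$. \hfill\IEEEQED

\section{Conclusion}\label{sec:conc}
Helper selection is useful precisely beyond the threshold \eqref{eq:theta}, with one exception for $d=1$, and reaching the threshold can require helper sets that move. For large $d$, a good choice of $d$ helpers is worth almost as much as access to all survivors. We have not determined the exact optimum at general points beyond the threshold, nor the best constant in Proposition~\ref{prop:approx}. Our codes use functional repair and large fields, and it would be useful to find small explicit codes for the SF scheme.

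\appendices

\section{The Lower Bound in Proposition~\ref{prop:approx}}
Scale so that $\beta=1$. The $i$-th term of $\Phi$ is at least $\alpha(n-1-i)/(n-1)$, so
\begin{equation}\label{eq:phi}
k\alpha/2\le\Phi\le k\alpha .
\end{equation}

\emph{Small storage: $\alpha\le\sqrt d$.} Use the block scheme of the standard cover. If $r_i$ is the $l$-th member of its assigned block in the sequence, its term in \eqref{eq:shs} falls short of $\alpha$ by $(\alpha-(d+1-l))^+$. For $l=1,\dots,d+1$ these deficits are nondecreasing, and their sum is at most $\alpha\lceil\alpha\rceil\le2\alpha\sqrt d$. So a block with $b$ members in the sequence accounts for a deficit of at most $2b\alpha/\sqrt d$. Each position lies in at most two blocks. Hence $\M_A\ge(1-4/\sqrt d)k\alpha$, which suffices by \eqref{eq:phi}.

\emph{Large storage: $\sqrt d<\alpha\le d$.} We use the following published fact. There is an absolute constant $C_0$ such that, whenever $1\le r\le n-1$ and $nr$ is even, some simple $r$-regular graph on $n$ vertices has an adjacency matrix of norm at most $C_0\sqrt r$ on the vectors orthogonal to the all-ones vector $\mathbf 1$. For large $n$, a uniformly random regular graph has this property with high probability, by \cite{cgj} when $r\le n^{2/3}$ and by \cite{ty} when $n^{2/3}\le r\le n/2$. Complementation covers $r>n/2$, and enlarging $C_0$ covers bounded $n$.

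Take such a graph with $r\in\{d-1,d\}$. Since $d\ge2$, we have $r\ge d/2$. Let $D_v$ contain all neighbors of $v$. Fix a sequence in \eqref{eq:shs}, and let $\Sigma$ be its sum. Its $i$-th term is
\[
\min\big(\alpha,|D_{r_i}\setminus\{r_1,\dots,r_{i-1}\}|\big).
\]
Let $T$ be the set of the $t$ positions outside the sequence. Let $J$ be the set of positions whose term is less than $\alpha$, and put $j=|J|$ and $y=j+t$. Write $e(J)$ for the number of edges inside $J$, and $e(J,T)$ for the number between $J$ and $T$. An edge inside $J$ is counted in the term of its earlier endpoint, and an edge from $J$ to $T$ in the term of its endpoint in $J$. So
\[
\Sigma\ge(k-j)\alpha+e(J)+e(J,T).
\]

Let $B$ be the adjacency matrix and $u=\mathbf 1_J+2\cdot\mathbf 1_T$. Then $e(J)+e(J,T)=\frac12\mathbf 1_J^{\top}Bu$. The component of $u$ orthogonal to $\mathbf 1$ has squared norm at most
\[
\min(\|u\|^2,\|u-2\cdot\mathbf 1\|^2)\le4\min(y,k).
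\]
Splitting $\mathbf 1_J$ and $u$ along $\mathbf 1$, as in the expander mixing lemma, we obtain
\begin{equation}\label{eq:mix}
\Sigma\ge(k-j)\alpha+Q-R,
\end{equation}
where
\[
Q=\frac rn\,j\Big(t+\frac j2\Big),\qquad R=C_0\sqrt{rj\min(y,k)}.
\]
We also have
\begin{equation}\label{eq:y}
j\le\min(y,k)\le2ky/n,
\end{equation}
because either $k\ge n/2$ or $y\ge t>n/2$.

Suppose first that $ry/n\le4\alpha$. By \eqref{eq:y} and \eqref{eq:phi},
\[
R\le2C_0\sqrt r\,\frac{ky}n\le\frac{8C_0k\alpha}{\sqrt r}\le\frac{23C_0\Phi}{\sqrt d}.
\]
Bounding the first $k-j$ terms of $\Phi$ by $\alpha$, and the last $j$ by the other argument of the minimum, gives
\[
\Phi\le(k-j)\alpha+\frac d{n-1}\Big(jt+\binom j2\Big).
\]
Since $r/n\ge(1-2/d)\,d/(n-1)$, it follows that $(k-j)\alpha+Q\ge(1-2/d)\Phi$. So \eqref{eq:mix} gives $\Sigma\ge(1-(2+23C_0)/\sqrt d)\Phi$.

Suppose now that $ry/n>4\alpha$. Then $Q\ge rjy/(2n)\ge2j\alpha$, and \eqref{eq:y} gives $R\le2C_0\sqrt{kQ}$. Hence
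\[
\Sigma\ge k\alpha+\frac Q2-2C_0\sqrt{kQ}\ge k\alpha-2C_0^2k .
\]
As $\alpha>\sqrt d$, this is at least $(1-2C_0^2/\sqrt d)k\alpha$. Thus $C=\max(4,\,2+23C_0,\,2C_0^2)$ works in all cases. \hfill\IEEEQED

\section{Proof of \eqref{eq:sharp}}
Alon \cite{alon} showed that large $d$-regular graphs contain sets of half the vertices with an excess of order $n\sqrt d$ edges. We need this with only a minimum degree condition, and we give a direct proof. Throughout, $d$ is fixed, $\beta=1$ and $n\to\infty$.

Take a graph of minimum degree at least $d$. For each vertex $v$ choose a set $D_v$ of $d$ neighbors, and keep only the edges from $v$ to $D_v$. At least $nd/2$ edges remain, and every set $S$ spans $e(S)\le d|S|$ of them. Call a vertex \emph{heavy} if it lies in more than $n^{1/4}$ of the sets $D_v$. There are at most $dn^{3/4}$ heavy vertices.

Let the variables $\xi_v$ be independent standard Gaussians, and put
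\[
Y_v=\xi_v+d^{-1/2}\sum_{u\in D_v}\eta_{uv}.
\]
Here $\eta_{uv}=\xi_u$ if $u$ is not heavy, and otherwise $\eta_{uv}$ is a new independent standard Gaussian. Let $S$ consist of the heavy vertices and all $v$ with $Y_v>0$.

Each $Y_v$ has variance $2$, and all coefficients are nonnegative. So if an edge $uv$ has no heavy endpoint, then $Y_u$ and $Y_v$ have correlation $\varrho\ge1/(2\sqrt d)$. The edge lies in $S$ with probability
\[
\frac14+\frac{\arcsin\varrho}{2\pi}\ge\frac14+\frac1{4\pi\sqrt d}.
\]
An edge with a heavy endpoint lies in $S$ with probability at least $1/2$. Therefore $\E\,e(S)\ge nd/8+n\sqrt d/(8\pi)$.

Each $Y_v$ shares a variable with $O(n^{1/4})$ others. So $|S|$ has mean $n/2+O(n^{3/4})$ and variance $O(n^{5/4})$, and $\E(|S|-k)^+=o(n)$. If $|S|<k$, add vertices. If $|S|>k$, repeatedly delete a vertex of least degree within $S$, which loses at most $2d$ edges each time. This shows that
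\[
\mu_{2,d}\ge\frac{nd}8+\frac{n\sqrt d}{8\pi}-o(n).
\]
Now $\M^*=kd-\mu_{2,d}$ by Proposition~\ref{prop:ends}(a), while $\Phi=3nd/8+O(1)$. This proves \eqref{eq:sharp}. \hfill\IEEEQED

\section{Proof of Corollary~\ref{cor:mbr}}
(a) Let $T(l)$ be the Tur\'an graph with $l$ vertices and $n/s$ parts, and let $e_l$ be its number of edges. The graph $T(n)$ is $d$-regular and defines the helper sets of FHS. Any $k$ of its vertices span at most $e_k$ edges.

Conversely, a graph of minimum degree at least $d$ has at least $e_n$ edges. We apply the classical deletion argument. A graph with $l$ vertices and exactly $e_l$ edges has a vertex of degree at most $\lfloor2e_l/l\rfloor$. This number is the minimum degree of $T(l)$, which equals $e_l-e_{l-1}$. Deleting that vertex leaves at least $e_{l-1}$ edges. Discarding surplus edges and repeating, we reach $k$ vertices that span at least $e_k$ edges.

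(b) In a graph of minimum degree at least $3$, every $5$-set spans at most $4$ edges if and only if the girth is at least $6$. Indeed, a shorter cycle lies either in a connected subgraph on $5$ vertices or in a component $K_4$. Now let the girth be at least $6$ and the minimum degree at least $p+1$. Counting the vertices within distance $2$ of an edge gives at least $2(p^2+p+1)$ vertices, and equality forces the graph to be $(p+1)$-regular. The $(p+1)$-regular graphs of girth at least $6$ on this many vertices are exactly the incidence graphs of projective planes of order $p$ \cite[Ch.~23]{biggs}. The claim follows from Proposition~\ref{prop:ends}(a). \hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:curves}(a)}
Let $\beta=1$ and $g_m=(k-\lfloor(n+m)/2\rfloor)^+$.

\emph{Achievability.} Use SF. Since $s=2$ and $\rho\le1$, Lemma~\ref{lem:sf} applies to SF for every $m\ge1$. So every list has at least $g_m$ indices in $\{m+1,\dots,k\}$ that are not tight.

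Take $m=d+1-\lceil\alpha\rceil$. Then $w(i)=\alpha$ for $i<m$, and $w(i)=d-i$ for $m\le i\le d$. List the $k$ oldest members of $W$ and apply \eqref{eq:tight}. If $k\le m$, then $c(W)\ge k\alpha=L_k$. Otherwise, note that each index $i\ge m+2$ that is not tight costs at least $w(i-1)+1$. If the index $m+1$ is tight, this gives $c(W)\ge L_m$. If it is not, then $x_{m+1}$ costs $\alpha$, and the count $g_{m+1}$ gives $c(W)\ge L_{m+1}$.

\emph{Converse.} Fix a scheme and $m\in[k]$. Each newcomer $x$ omits exactly one other active node $o(x)$ from its helpers. While both are active, call $\{x,o(x)\}$ a \emph{gap} owned by $x$. Let $X$ be the set of active newcomers.

First fail an initial node. Afterwards, with $x$ the youngest node, proceed as follows until $|X|=n-m$.
\begin{itemize}
\item If $o(x)$ is initial or lies in another gap, fail $o(x)$.
\item Otherwise, fail any initial node.
\end{itemize}
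We claim that the gaps not owned by the youngest node $x$ are always pairwise disjoint subsets of $X\setminus\{x\}$. A step of the first kind destroys the gap of $x$. In a step of the second kind, the gap of $x$ lies in $X$ and is disjoint from the others. So both steps preserve the claim. Each step either enlarges $X$ by one, or keeps $|X|$ fixed while destroying two gaps and creating one. Hence the process ends.

At the end there are at most
\[
\lfloor(n-m-1)/2\rfloor+1=\lceil(n-m)/2\rceil
\]
gaps. Choose $t$ nodes of $X$, including as many owners of gaps as possible, and let $W$ consist of the other $k$ active nodes. Then $W$ contains at most $(\lceil(n-m)/2\rceil-t)^+=g_m$ owners. Its $m$ initial nodes cost $\alpha$ each. For $i>m$, its $i$-th oldest node costs at most $d-i+1$, plus $1$ if it owns a gap. So $c(W)\le L_m$. \hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:sep}}
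Here $\theta=2t-1$, so the value of $\M^*$ follows from \eqref{eq:first}.

Consider a stationary scheme, and let $o(v)\ne v$ be the position omitted by $v$. Since $n$ is odd, $o$ is not an involution, so $o(o(v))\ne v$ for some $v$. We build a sequence backwards. Put $r_k=o(v)$ and $r_{k-1}=v$, and discard the position $o(o(v))$. Then repeat the following $t-1$ times: prepend an unused position $u$, and discard $o(u)$ if it is still unused.

This selects $t+1$ positions and uses at most $2t+1$. Prepend $m=n-2t-1=k-t-1$ unused positions to complete the sequence. For $i>m$, the position $o(r_i)$ is discarded or occurs later, so the $i$-th term of \eqref{eq:shs} is $w(i-1)$. For $i\le m$ we have $d-i+1\ge2t$, so $w(i-1)=\alpha$ bounds the $i$-th term. The sum is therefore at most $\MB$. \hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:codes}}
We adapt the method of Wu \cite{wu}. Each cell in $[n]\times[\alpha]$ stores a linear form in the $\M$ file symbols. For a set $X$ of $\M$ cells, let $X_v$ be the number of its cells in position $v$. Call $X$ \emph{routable} if the current IFG has a flow from the source that delivers $X_v$ units to the output of the active node in position $v$, for all $v$ simultaneously.

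We maintain the invariant that the forms in every routable set are linearly independent. Since $\M\le\M_A$, the integral max-flow theorem gives a routable set within any $k$ positions. So the invariant implies recovery. Initially it holds if we use a Reed--Solomon code of length $n\alpha$ and dimension $\M$.

Suppose that position $v$ fails. Treat the coefficients of the helpers' messages, and of the newcomer's combinations of those messages, as indeterminates. Let $X$ be routable after the repair, and fix an integral flow for it. Let $b_u\le\beta$ be the flow from helper position $u$ to the newcomer. Then $\sum_ub_u=X_v$, and $X_u+b_u\le\alpha$ for each helper position $u$.

Form $X'$ from $X$ by deleting its cells in position $v$ and adding $b_u$ further cells in each helper position $u$. Truncating the flow shows that $X'$ was routable before the repair, so its forms are independent. One choice of the coefficients copies the added cells into the deleted ones. Hence the determinant of $X$ is a nonzero polynomial, of degree at most $2\alpha$.

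The product of these determinants over all routable sets has degree at most $2\alpha2^{n\alpha}$, which is less than the field size. So it is nonzero for some choice of the coefficients, and that choice preserves the invariant. \hfill\IEEEQED

\end{document}
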